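\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A Short Proof of Diffusion in Coupled Maps]
{A Short Proof of Diffusion in Energy Conserving Coupled Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bricmont and Kupiainen showed that a small amount of conserved energy on
$\Z^d$, $d\ge2$, evolving nonlinearly in a weak space-time mixing noise,
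almost surely spreads according to the heat equation. We give a short proof
of their theorem, under the same hypotheses, which does not use the
Renormalization Group.
\end{abstract}

\maketitle

\section{Energy Transport in Coupled Maps}

\subsection{The problem}
To derive the heat equation from a deterministic evolution, one has to show
that fast chaotic degrees of freedom act on a conserved quantity as a noise
would, and that this noise averages out over long times. Bricmont and
Kupiainen \cite{BK} (see also \cite{K}) did this for a class of coupled map
lattices in which every site carries an energy and a hyperbolic variable.
When the hyperbolic variables are sampled from their SRB measure, the
energies obey a nonlinear conservative equation whose coefficients are
random and mix exponentially in space and time. The main theorem of
\cite{BK} says that the small solutions of such an equation are almost
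surely diffusive.

The equation linearized at zero energy describes a random walk in a dynamic
random environment. Quenched central limit theorems for such walks are known
under various hypotheses \cite{BZ,DKL,DL,BK2}, but they do not control the
nonlinearity. The environment contains traps of every size, in which the
energy may stay concentrated, and the hypotheses allow the nonlinear term to
steer the energy towards them. In \cite{BK} this is handled by a
Renormalization Group (RG) iteration, which carries from scale to scale the
noise, several composite operators, a set of large fields with their
probabilities, and the derivatives of the operators with respect to the
energy. We know of no other proof.

\subsection{The present approach}
We treat the linear and the nonlinear problems separately, and neither
requires a flow of effective equations.

For the walk we prove heat kernel bounds that lose a small power of the
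time. If this loss is accepted, the environment can be made independent in
time in a single step. For the nonlinear equation we use the classical small
data argument based on Duhamel's formula, as in \cite{F}. The point that
makes this possible is that the argument need not start at time zero. Since
energy is conserved and moves at a bounded mean speed, it spends little time
in traps, whatever the nonlinearity does. An average over starting times
then produces one from which the classical argument works.

Several of the tools are borrowed. Decoupling a mixing environment by steps
that ignore it is a device of Zeitouni and of Comets and Zeitouni
\cite{Z,CZ}, used for dynamic environments in \cite{BZ}. Quenched
fluctuations are controlled by the encounters of independent walks in
\cite{BS,RS,BeZ}, and martingale arguments of this kind give estimates on
transition probabilities in \cite{B}. Encounters are counted here with a
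Lyapunov function in the manner of Lamperti \cite{La}. The first moment
bound in Section 5 is of the type used for greedy lattice animals
\cite{CGGK} and Lipschitz percolation \cite{DDGHS}. No theorem of these
papers, and no estimate of \cite{BK}, is used. Besides elementary
probability we quote only the two random walk bounds \eqref{S} and
Burkholder's inequality \eqref{burk}.

\section{The Result}

\subsection{The environment}
The hypotheses are those of \cite[Theorem 2.1]{BK}. Let $\omega$ be a random
configuration of finite valued spins on the space-time lattice $\Z^{d+1}$,
with law $\PP$ and expectation $\E$. A function of $\omega$ is
\emph{supported} in a finite set $A$ if it depends only on the spins in $A$.
We suppose that there are $C<\infty$ and $m>0$ such that, whenever $F_i$ is
supported in $A_i$ and $R=\min_{i\ne j}\dist(A_i,A_j)$,
\begin{gather}
|\E(F_1F_2)-\E F_1\,\E F_2|\le
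C\min(|A_1|,|A_2|)\,\|F_1\|_\infty\|F_2\|_\infty\,e^{-mR},\tag{a}\\
\E\prod_iF_i\le\prod_i\Big(\exp\big(C|A_i|e^{-mR}\big)\,\E F_i\Big)
\qquad\text{if all }F_i\ge0.\tag{b}
\end{gather}

\subsection{The dynamics}
We write $\|\cdot\|_q$ for the $l^q(\Z^d)$ norm and put
$B^+_\delta=\{E\ge0:\|E\|_1\le\delta\}$. The energies evolve by
\begin{equation}\label{dyn}
E(t+1,x)=f_t(x,E(t),\omega),\qquad x\in\Z^d,
\end{equation}
where $f_t$ is measurable in $\omega$ and $C^2$ in $E\in B_\delta^+$. The
argument $\omega$ will be omitted. Let
\[
p_t(x,y)=\partial_{E(y)}f_t(x,0).
\]
The assumptions on $f_t$ are the following.

\smallskip\noindent
(i) \emph{Positivity:} $f_t(x,E)\ge0$.

\smallskip\noindent
(ii) \emph{Conservation:} $\sum_xf_t(x,E)=\sum_xE(x)$.

\smallskip\noindent
(iii) \emph{Symmetry:} space-time translations and the rotations of $\Z^d$
preserve the law of the family $(f_t)$. In particular
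$\E\,p_t(x,y)=T(x-y)$ for some function $T$.

\smallskip\noindent
(iv) \emph{Locality:} for all $\omega$ and all $E\in B_\delta^+$,
\begin{align*}
|\partial_{E(y)}f_t(x,E)|&\le Ce^{-m|x-y|},\\
|\partial_{E(y)}\partial_{E(z)}f_t(x,E)|&\le Ce^{-m(|x-y|+|x-z|)}.
\end{align*}

\noindent
(v) \emph{Aperiodicity:} the Fourier transform of $T$ has modulus less than
one at every nonzero point of the torus. Equivalently, the differences of
points in the support of $T$ generate $\Z^d$.

\smallskip\noindent
(vi) \emph{Weak randomness:}
$p_t(x,y)-T(x-y)=\nabla\cdot\sum_Ab_{t,A}(x,y)$, where $\nabla\cdot$ is the
lattice divergence in $x$, $b_{t,A}$ is supported in $A$, and for some
$\lambda>0$
\[
\sum_{A,x}|b_{t,A}(x,y)|\,
e^{\lambda\operatorname{diam}(A\cup\{(t,x),(t,y)\})}<\ep .
\]

Let $T_D^*(x)=(d/2\pi D)^{d/2}e^{-d|x|^2/2D}$.

\begin{theorem}\label{main}
Let $d\ge2$ and assume {\rm(a), (b)} and {\rm(i)--(vi)}, with $\ep$ and
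$\delta$ small enough. There is a nonrandom $D>0$ such that, almost surely,
for all $E(0)\in B_\delta^+$ and all bounded continuous $G:\R^d\to\R$,
\begin{equation}\label{result}
\lim_{N\to\infty}\sum_xG(x/\sqrt N)\,E(N,x)
=\|E(0)\|_1\int G(x)\,T_D^*(x)\,dx .
\end{equation}
\end{theorem}

\begin{remark}
The thresholds for $\ep$ and $\delta$ depend only on $d$, $T$ and the
constants $C,m,\lambda$. Theorem 2.1 of \cite{BK} is the case $N=L^{2n}$,
with $G$ and $\nabla G$ bounded. (The sum is written there as the integral
of $G$ against a step function, which changes it by $O(L^{-n})$.) The
statement for deterministic coupled maps, \cite[Corollary 2.3]{BK}, is
obtained in that paper by checking the hypotheses above for the SRB measure.
That verification does not involve the RG and we do not repeat it.
\end{remark}

Section 3 isolates the nonlinear term and outlines the argument. Section 4
deals with the random walk and Section 5 with the decay of solutions of
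\eqref{dyn}. The theorem is proved in Section 6.

\section{Perturbation around the linear dynamics}

Throughout, $C$ and $c$ are nonrandom positive constants which may change
from line to line. They do not depend on times, scales, $\delta$ or the
solution. We take $\ep,\delta\le1$. We write $\one_y$ for the unit mass at
$y$, $\langle\varphi,E\rangle=\sum_x\varphi(x)E(x)$, and $\Lip\varphi$ for
the Lipschitz constant of $\varphi$. A matrix is \emph{stochastic} if its
columns are probability distributions, and its norm is the operator norm on
$l^1$.

\subsection{Duhamel's formula}
By (i), (ii) and (iv), we have $f_t(0)=0$, the matrix $p_t$ is stochastic,
and $\sum_x\partial_{E(y)}f_t(x,E)=1$ for $\|E\|_1<\delta$. Put
$g_t(E)=f_t(E)-p_tE$ and $P_{t,s}=p_{t-1}\cdots p_s$, with $P_{s,s}=1$. Then
\begin{equation}\label{duhamel}
E(t)=P_{t,t_0}E(t_0)+\sum_{s=t_0}^{t-1}P_{t,s+1}\,g_s(E(s)).
\end{equation}
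We have $g_t(x,E)=\sum_yq(x,y)$, where
\[
q(x,y)=E(y)\int_0^1\big(\partial_{E(y)}f_t(x,aE)-p_t(x,y)\big)\,da .
\]
Here $\sum_xq(x,y)=0$, and (iv) gives
\[
|q(x,y)|\le Ce^{-m|x-y|/2}\,E(y)\sum_ze^{-m|y-z|/2}E(z).
\]
Therefore, with $J(y)=\sum_x|x-y|\,|q(x,y)|$,
\begin{equation}\label{dipole}
g_t(E)=\sum_{x,y}q(x,y)(\one_x-\one_y),\qquad
J\le CE,\qquad\|J\|_1\le C\|E\|_2^2 .
\end{equation}
Similarly $p_tE-E=\sum_{x,y}p_t(x,y)E(y)(\one_x-\one_y)$. Suppose that $E$
has a finite first moment, a property which the dynamics preserves. Then,
for Lipschitz $\varphi$,
\begin{align}
|\langle\varphi,g_t(E)\rangle|&\le C\|E\|_2^2\,\Lip\varphi,\label{weak}\\
|\langle\varphi,f_t(E)-E\rangle|&\le C\delta\,\Lip\varphi.\label{speed}
\end{align}
Finally, in the weighted norm $\|v\|_*=\sum_xe^{-m|x|/2}|v(x)|$, (iv) gives
\begin{equation}\label{prop}
\|f_t(E)-f_t(E')\|_*\le C\|E-E'\|_*,\qquad\|p_tv\|_*\le C\|v\|_* .
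\end{equation}

\subsection{Outline}
Test \eqref{duhamel} at time $N$ against a function varying on the scale
$\sqrt N$. If the walk is diffusive, \eqref{weak} suggests that the
nonlinear terms contribute about $N^{-1/2}\sum_{s<N}\|E(s)\|_2^2$. A decay
like $\|E(s)\|_2\le Cs^{-1/3}$ is thus enough. It is slower than the decay
$s^{-d/4}$ of the heat kernel, so all our linear estimates may lose a small
power of the time.

If the kernel bounds held at every space-time point, this decay would follow
from \eqref{duhamel} and \eqref{dipole} by induction on the time. In fact
the bounds for a duration $r$ fail on a random set, whose density is a high
power of $1/r$. We use \eqref{speed} to show that the energy in this set is
of order $r^{-6}$ on time average, and we start the induction at a time
where these averages are respected for all $r$ together.

\section{The Random Walk}

\subsection{Statement of the bounds}

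\begin{proposition}\label{kernel}
If $\ep$ is small enough, there are nonrandom probability distributions
$\pi_N$ on $\Z^d$ with the following property. For each $N\ge1$, each unit
vector $e\in\Z^d$ and each nonrandom $\varphi$ with $\|\varphi\|_\infty\le1$,
the bounds
\begin{align}
\|P_{N,0}\one_0\|_\infty&\le N^{-9/10},\label{k1}\\
|\langle\varphi,P_{N,0}\one_0-\pi_N\rangle|&\le N^{-2/5},\label{k2}\\
|\langle\varphi,P_{N,0}(\one_e-\one_0)\rangle|&\le N^{-2/5},\label{k3}\\
\|P_{N,0}(\one_e-\one_0)\|_\infty&\le N^{-7/5}\label{k4}
\end{align}
hold with probability at least $1-CN^{-100d}$.
\end{proposition}

By (iii), the same is true of all space-time translates of these bounds.

\begin{proposition}\label{clt}
There is $D>0$ such that the image of $\pi_N$ under $x\mapsto x/\sqrt N$
converges weakly to $T^*_D(x)\,dx$.
\end{proposition}

\begin{remark}[Choice of constants]
In the proofs we may take $N$ large. We set
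\[
k=1100d,\qquad\ell=\lceil N^\eta\rceil,\qquad R=\lceil C_0\log N\rceil .
\]
The notation $X\lesssim Y$ means $X\le C\ell^aY$, with $a$ depending only on
$d$. Finitely many such exponents occur, and we first fix $\eta>0$ so small
that $\ell^a\le N^{1/4}$ for all of them. A quantity is \emph{negligible} if
it is bounded by $CN^ae^{-cR}$, with $a$ and $c$ depending only on
$d,m,\lambda$. This class is stable under multiplication by powers of $N$
and under taking roots. We next fix $C_0$ so large that all the negligible
quantities below are $O(N^{-2k})$. The threshold for $\ep$ is chosen last,
in Section \ref{blocks}.
\end{remark}

\subsection{Local approximations}\label{local}
Let $p_t^R$ be the stochastic matrix obtained from $p_t$ by letting the walk
stay in place instead of making a jump longer than $R$. Its law has the
symmetries (iii). Let $\hat p^R_t(x,y)$ be the conditional expectation of
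$p_t^R(x,y)$ given the spins within distance $R/3$ of $(t,y)$. This is again
a stochastic matrix of range $R$. By (vi), the column $p_t(\cdot,y)$ is,
uniformly in $\omega$, within $Ce^{-cR}$ in $l^1$ of a function of these
spins. Together with (iv) this gives, for any $R\ge1$,
\begin{equation}\label{trunc}
\|p_t-p_t^R\|+\|p_t-\hat p_t^R\|\le Ce^{-cR}.
\end{equation}
In a product of stochastic matrices, such errors add up.

\subsection{Independent blocks}\label{blocks}
Choose $\kappa\in(0,1)$ with $C_0\log(1-\kappa)>-\eta$, so that
$(1-\kappa)^R\ge1/\ell$. Let $S$ be the normalized restriction of $T$ to a
ball centered at the origin. Take the ball so large that
$T\ge(1-\kappa/2)S$ and, using (v), that the differences of points in the
support of $S$ generate $\Z^d$. Being rotation invariant, $S$ has mean zero.
We also write $S$ for the corresponding convolution matrix. Every finitely
supported, centered distribution with this aperiodicity property satisfies
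\begin{equation}\label{S}
\|S^j\one_0\|_\infty\le Cj^{-d/2},\qquad
\|S^j(\one_e-\one_0)\|_1\le Cj^{-1/2}\qquad(j\ge1);
\end{equation}
see \cite[Section 2.4]{LL}. By (vi), $|p_t(x,y)-T(x-y)|\le2d\ep$. As $S$ has
finite support, for $\ep$ small we have entrywise
\begin{equation}\label{minor}
p_t\ge(1-\kappa)S,
\end{equation}
and the same then holds for $p_t^R$ and $\hat p_t^R$. This is the only use
of the smallness of $\ep$.

Divide time into \emph{windows} $[iR,(i+1)R)$. By \eqref{minor}, the product
of the $p_s^R$ over the $i$th window can be written as
\[
\ell^{-1}S^R+(1-\ell^{-1})\,Q_i,
\]
with $Q_i$ stochastic and of range at most $R^2$. Let $\xi_i$, $i\in\Z$, be
independent coins, equal to $1$ with probability $1/\ell$ and to $0$
otherwise. The $i$th window is a \emph{gap} if $\xi_i=1$. For $t\le N$,
define $P^\xi_t$ from $p^R_{t-1}\cdots p^R_0$ by replacing the product over
each complete window by $S^R$ if the window is a gap, and by $Q_i$ if it is
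not. The mean of $P_t^\xi$ over the coins is $p^R_{t-1}\cdots p^R_0$.

Call $\xi$ \emph{typical} if there is a gap among any $\ell^2$ consecutive
windows contained in $[0,N)$. This fails with probability at most
$Ne^{-\ell}$, which is negligible. If $\Av$ denotes the mean over $\xi$
conditioned to be typical, then
\begin{equation}\label{av}
\|P_{t,0}-\Av P^\xi_t\|\quad\text{is negligible, uniformly in $\omega$.}
\end{equation}

Fix a typical $\xi$ and cut the product after each gap:
\[
P_t^\xi=K_n\cdots K_1 .
\]
Each \emph{block} $K_j$ covers at most $\ell^2$ windows; the last one may be
empty. So its range is at most $\ell^2R^2\le\Lambda:=\ell^3$, and
$t/\Lambda\le n\le N$. The whole product has range at most $NR$. For $j<n$,
the leftmost factor of $K_j$ is $S^R$. By (iii), $\bar K_j=\E K_j$ is the
convolution with a rotation invariant distribution. This distribution has
mean zero and covariance $v_j/d$ times the identity, for some
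$v_j\le\Lambda^2$. Taking $t=N$, we define
\begin{equation}\label{pi}
\pi_N=\Av\,\bar K_n\cdots\bar K_1\one_0 .
\end{equation}
Two sites are called \emph{close} if their distance is at most
$\rho:=\Lambda^4$.

\begin{lemma}\label{decouple}
Let $h\le k$.

\noindent{\rm(1)} The expectation of a product of $h$ entries of $P_t^\xi$
changes by a negligible amount if the blocks are replaced by independent
copies.

\noindent{\rm(2)} If $y_1$ is close to none of $y_2,\dots,y_h$, then
$K_j(x_1,y_1)$ and $\prod_{i=2}^hK_j(x_i,y_i)$ have negligible covariance.
\end{lemma}

\begin{proof}
Build stochastic matrices $\hat K_j$ from $\hat p^R$ as the $K_j$ were built
from $p^R$. By \eqref{trunc}, $\|K_j-\hat K_j\|$ is negligible. The column
$\hat K_j(\cdot,y)$ depends only on spins whose position is within
$2\Lambda$ of $y$ and whose time is within $R/3$ of the part of the block
that is not a gap. All supports below have cardinality bounded by a power of
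$N$. So (2) follows from (a).

Because of the gap that ends block $j-1$, the entries of $\hat K_j$ and
those of $\hat K_{j-1}\cdots\hat K_1$ have supports at distance at least
$R/3$. Now consider the matrix
\[
\E\big[(K_j\cdots K_1)^{\otimes h}\big]-
\E\big[K_j^{\otimes h}\big]\;\E\big[(K_{j-1}\cdots K_1)^{\otimes h}\big].
\]
Each column involves at most $(2NR+1)^{2dk}$ covariances between a product
of entries of $K_j$ and a product of entries of $K_{j-1}\cdots K_1$. These
are negligible by (a), and hence so is the norm of the matrix. Adding these
errors over $j$ gives (1).
\end{proof}

\subsection{Encounters}
In this subsection the blocks are replaced by independent copies. Let
$\nu_j=K_j\cdots K_1\one_0$. Let $X_j=(X_j^1,\dots,X_j^k)$ be the Markov
chain started at the origin with transition matrices $\E K_j^{\otimes k}$.
It describes $k$ walks in the same environment, and the law of $X_j$ is
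$\E\,\nu_j^{\otimes k}$.

\begin{lemma}\label{couple}
The chain $X$ can be coupled to $k$ independent walks $\tilde X^i$, started
at $0$ and with transition matrices $\bar K_j$, so that
$\max_{i,j}|X_j^i-\tilde X_j^i|\lesssim1$ outside an event of negligible
probability.
\end{lemma}

\begin{proof}
We first bound the number $I$ of times $j<n$ at which two given walks are
close. Let $Y_j$ be their difference. Fix $j\le n-2$, condition on $X_j$ and
write $y=Y_j$. The increment $Y_{j+1}-y$ is centered and bounded by
$2\Lambda$. Its covariance matrix $\Sigma$ has $\tr\Sigma\ge1$, since the
step ends with two independent $S^R$ steps. Put $u=\rho^2+|y|^2$. Up to a
negligible error,
\begin{equation}\label{half}
\frac{y\cdot\Sigma y}{u}\le\frac12\tr\Sigma .
\end{equation}
For $|y|\le\rho$ this holds because $|y|^2\le u/2$. For $|y|>\rho$ it holds
because $d\ge2$ and because, by Lemma \ref{decouple}(2), $\Sigma$ differs
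negligibly from a multiple of the identity.

Let $F(y)=(\rho^2+|y|^2)^\eta$. Taylor's formula, \eqref{half} and
$\Lambda^3u^{-1/2}\le1/\Lambda$ give, for $N$ large,
\begin{align*}
\E\big[F(Y_{j+1})\,|\,X_j\big]-F(y)
&\ge\eta u^{\eta-1}\Big(\tr\Sigma-2(1-\eta)\frac{y\cdot\Sigma y}u\Big)
-C\Lambda^3u^{\eta-3/2}\\
&\ge\tfrac12\eta^2u^{\eta-1}.
\end{align*}
This drift is always positive, and it is at least $c\rho^{-2}$ when the two
walks are close. On the other hand $|Y_j|\le2NR$, so that
$0\le F(Y_j)\le\ell^3$. Hence, given the chain up to any time, the expected
number of later close times is at most an integer $H\le C\rho^2\ell^3$. The
conditional probability of $2H$ or more later close times is then at most
$1/2$, and the strong Markov property gives $\PP(I>2H\ell)\le2^{-\ell}$.

Now construct the coupling step by step. If no two of the $X_j^i$ are close,
Lemma \ref{decouple}(2) shows that the joint law of their next increments
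differs negligibly, in total variation, from the product of its marginals.
We can then give $\tilde X$ increments with the product law which agree with
those of $X$, except with negligible probability. At all other steps we draw
the increments of $\tilde X$ independently. Outside an event of negligible
probability, $|X_j^i-\tilde X_j^i|\le2\Lambda\cdot k^2H\ell\lesssim1$.
\end{proof}

By \eqref{S} and $d\ge2$, the walk $\tilde X_j^i$ lies in any given ball of
radius $\lesssim1$ with probability $\lesssim(1+j)^{-1}$. The lemma therefore
implies
\begin{gather}
\E\,\nu_n(x)^k=\PP(X_n^1=\dots=X_n^k=x)\lesssim n^{-k},\label{all}\\
\PP(\text{each }X_j^i\text{ is close to another one})
\lesssim(1+j)^{-k/2}.\label{pairs}
\end{gather}
To see \eqref{pairs}, note that a graph on $k$ vertices without isolated
vertices contains a forest with at least $k/2$ edges. For each of the
finitely many forests, integrate out the independent variables
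$\tilde X^i_j$ one leaf at a time. Every edge gives a factor
$\lesssim(1+j)^{-1}$.

\subsection{Proof of Proposition \ref{kernel}}
Take $t=N$, and keep the blocks independent for the moment. Write
$K=K_n\cdots K_1$ and $\bar K=\bar K_n\cdots\bar K_1$, and let
\[
\varphi_j(y)=\langle\varphi,\bar K_n\cdots\bar K_{j+1}\one_y\rangle,\qquad
\zeta_j(y)=\langle\varphi_j,(K_j-\bar K_j)\one_y\rangle .
\]
Convolutions commute, so \eqref{S} gives
$\Lip\varphi_j\le C(1+n-j)^{-1/2}$. Thus $\E\zeta_j(y)=0$ and
$|\zeta_j(y)|\le2\Lambda\Lip\varphi_j\lesssim(1+n-j)^{-1/2}$. Telescoping,
we obtain a sum of martingale differences:
\[
\langle\varphi,(K-\bar K)\one_0\rangle=\sum_{j=1}^nM_j,\qquad
M_j=\langle\zeta_j,\nu_{j-1}\rangle .
\]
Since $\zeta_j$ is independent of $\nu_{j-1}$,
\[
\E M_j^k=\sum_{y_1,\dots,y_k}\PP\big(X_{j-1}=(y_1,\dots,y_k)\big)\,
\E\prod_{i=1}^k\zeta_j(y_i).
\]
By Lemma \ref{decouple}(2), the last expectation is negligible if some $y_i$
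is close to none of the others. By \eqref{pairs}, it follows that
$\E M_j^k\lesssim(j(1+n-j))^{-k/2}$. Burkholder's inequality \cite{Bu},
combined with Minkowski's, states that martingale differences satisfy
\begin{equation}\label{burk}
\Big\|\sum_jM_j\Big\|_{L^k}^2\le C_k\sum_j\|M_j\|_{L^k}^2\qquad(k\ge2).
\end{equation}
Our $k$ is even, and $\sum_j(j(1+n-j))^{-1}\lesssim1/n$. Hence
\begin{align}
\E\,\langle\varphi,(K-\bar K)\one_0\rangle^k&\lesssim n^{-k/2},\label{m2}\\
\E\,\langle\varphi,K(\one_e-\one_0)\rangle^k&\lesssim n^{-k/2},\label{m3}
\end{align}
where \eqref{m3} follows from \eqref{m2}, its translate by $e$, and the
bound on $\Lip\varphi_0$.

Next split $K=K''K'$, where $K'$ consists of the first $\lfloor n/2\rfloor$
blocks. The proofs of \eqref{all} and \eqref{m3} apply without change to
either half. For fixed $x$, the function $\psi(y)=K''(x,y)$ is independent
of $K'$ and vanishes for $|x-y|>NR$. By \eqref{all} and translation
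invariance, $\E\|\psi\|_\infty^k\le\sum_y\E\psi(y)^k\lesssim N^dn^{-k}$.
Apply \eqref{m3} to $K'$ and $\psi/\|\psi\|_\infty$, conditionally on $K''$,
and sum over $|x|\le NR+1$. Summing also \eqref{all} over $x$, we get
\begin{equation}\label{m14}
\E\|K(\one_e-\one_0)\|_k^k\lesssim N^{2d}n^{-3k/2},\qquad
\E\|K\one_0\|_k^k\lesssim N^dn^{-k}.
\end{equation}

In \eqref{m2}--\eqref{m14} we may replace $n$ by $N$, since $n\ge N/\Lambda$.
The left sides are expectations of polynomials of degree at most $k$ in the
entries of $K$, and the moduli of the coefficients add up to at most a power
of $N$. By Lemma \ref{decouple}(1), the bounds therefore hold for the true
product $P_N^\xi$, uniformly in typical $\xi$. By Jensen's inequality,
\eqref{av} and \eqref{pi}, they hold with $P_{N,0}$ in place of $K$ and
$\pi_N$ in place of $\bar K\one_0$.

Since $\|\cdot\|_\infty\le\|\cdot\|_k$, Markov's inequality now shows that
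each of \eqref{k1}--\eqref{k4} fails with probability
$\lesssim N^{2d-k/10}=N^{-108d}$. \qed

\subsection{Proof of Proposition \ref{clt}}
Let $V(t)=\E\sum_x|x|^2P_{t,0}(x,0)$, which does not depend on $N$. For
$t\le N$ and typical $\xi$, let $v=\sum_jv_j$ be the second moment of
$\bar K_n\cdots\bar K_1\one_0$. By \eqref{av} and Lemma \ref{decouple}(1),
the distributions $\E P_{t,0}\one_0$ and $\Av\bar K_n\cdots\bar K_1\one_0$
differ negligibly in $l^1$. Their fourth moments are at most $C(NR)^4$. By
Schwarz' inequality, $V(t)-\Av v$ is negligible.

By (iii), a block made of $h-1$ ordinary windows followed by a gap has
$v_j=w(h)$, for a function $w$ that does not depend on the position of the
block. Put $w(h)=0$ for $h>\ell^2$. Let $w_i=\xi_i\,w(h_i)$, where $i-h_i$
is the last gap before $i$. The sequence $(w_i)$ is stationary,
$0\le w_i\le\Lambda^2$, and $w_i$ depends only on
$\xi_{i-\ell^2},\dots,\xi_i$. For typical $\xi$,
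\[
v=\sum_{0\le i<\lfloor t/R\rfloor}w_i+O(\Lambda^2),
\]
the error coming from the first and last blocks. Let $RD_N$ be the mean of
$w_0$ over all $\xi$. The sum has mean $tD_N+O(\Lambda^2)$ and variance at
most $CN\ell^2\Lambda^4$. Conditioning on typical $\xi$ has a negligible
effect, so for all $t\le N$
\begin{equation}\label{var}
|V(t)-tD_N|\le CN^{1/4},\qquad\Av\,(v-tD_N)^2\le CN^{5/4}.
\end{equation}

Use the first bound with $t=N$, once for $N$ and once for $N'\in[N,2N]$. It
gives $|D_N-D_{N'}|\le CN^{-3/4}$. Hence $D_N$ has a limit $D$, and
$|D_N-D|\le CN^{-3/4}$. If $\xi_{-1}=\xi_0=1$, then $w_0$ is the second
moment of $S^R$, which is at least $1$. Thus
$D_N\ge\ell^{-2}R^{-1}\ge N^{-1/4}$. Taking $N$ large, we conclude that
$D>0$.

Finally let $t=N$. By Taylor's formula, for fixed $\theta\in\R^d$ the
Fourier transform of $\bar K_n\cdots\bar K_1\one_0$ at $\theta/\sqrt N$
equals
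\[
\exp\Big(-\frac{v|\theta|^2}{2dN}+O(\Lambda^3N^{-1/2})\Big).
\]
By \eqref{var}, its average over typical $\xi$ tends to
$e^{-D|\theta|^2/2d}$, the Fourier transform of $T_D^*$. \qed

\section{The nonlinear equation}

\subsection{Bad points}
For an integer $r\ge1$, call the space-time point $(s,y)$ \emph{$r$-good} if
\begin{equation}\label{good}
\begin{aligned}
\|P_{s+r,s}\one_y\|_2&\le r^{-1/3},\\
\|P_{s+r,s+1}(\one_x-\one_y)\|_2&\le r^{-2/3}|x-y|\quad\text{for all }x,
\end{aligned}
\end{equation}
and \emph{$r$-bad} otherwise. Given a solution of \eqref{dyn}, let
\[
\beta_r(s)=\sum_{y:\ (s,y)\text{ is $r$-bad}}E(s,y).
\]

\begin{proposition}\label{traps}
Almost surely, for all $N\ge N_0(\omega)$, every solution whose initial
condition belongs to $B_\delta^+$ and vanishes for $|x|>N^2$ satisfies
\begin{equation}\label{occupation}
\sum_{0\le s<M}\beta_r(s)\le C\delta Mr^{-6}
\qquad\text{for all integers }r\ge1,\ M\ge N^{1/3}.
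\end{equation}
\end{proposition}

The second statement is deterministic.

\begin{proposition}\label{decay}
Let $\delta$ be small enough. For every solution in $B_\delta^+$ that
satisfies \eqref{occupation}, there is a time $t_0\le N^{1/3}$ such that
\[
\|E(t_0+t)\|_2\le C\delta(1+t)^{-1/3}\qquad\text{for all }t\ge0 .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{traps}}
Since $\beta_r\le\delta$, it is enough to treat $r\ge r_0$, for a large
nonrandom $r_0$.

We first show that bad points at well separated times are jointly unlikely.
Call $(s,y)$ \emph{suspect} if \eqref{good} fails when $p$ is replaced by
the approximation $\hat p^{\,r}$ of Section \ref{local} and the right sides
are divided by two. By \eqref{trunc}, every $r$-bad point is suspect. The
second condition is automatic for $|x-y|>4r$. So the event that $(s,y)$ is
suspect is supported in
\[
[s-r,s+2r]\times\{x:|x-y|\le Cr^2\}.
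\]
Apply \eqref{k1} at $(s,y)$ with duration $r$. Apply \eqref{k4} at time
$s+1$, with duration $r-1$, to all bonds of the cube of side $8r$ centered at
$y$. Since $\|v\|_2^2\le\|v\|_1\|v\|_\infty$, these bounds imply that the
left sides of \eqref{good} are at most $r^{-9/20}$ and $Cr^{-7/10}|x-y|$,
for $|x-y|\le4r$. Then $(s,y)$ is not suspect, by \eqref{trunc} again. A
point is thus suspect with probability at most $Cr^{-99d}$.

If the times of $z_1,\dots,z_n\in\Z^{d+1}$ differ pairwise by at least $4r$,
the corresponding supports are at distance at least $r$ from each other.
Property (b) gives
\begin{equation}\label{joint}
\PP(z_1,\dots,z_n\text{ are all $r$-bad})\le(Cr^{-99d})^n .
\end{equation}

Fix a residue class modulo $4r$, and let $\chi_s(y)$ be the indicator that
$s$ lies in this class and $(s,y)$ is $r$-bad. Put $\gamma=r^{-7}$ and
\[
\phi_s(y)=\sup\Big(n-\gamma\sum_{i=1}^n|z_i-z_{i-1}|\Big),\qquad z_0=(s,y).
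\]
The supremum runs over $n\ge0$ and over points $z_i=(s_i,y_i)$,
$1\le i\le n$, with $s\le s_1<\dots<s_n$ and $\chi_{s_i}(y_i)=1$. It is the
best profit of a traveller who earns $1$ at each bad point and pays $\gamma$
per unit of distance. From the definition,
\begin{equation}\label{bellman}
\phi_s\ge0,\qquad\phi_s(x)\le\phi_s(y)+\gamma|x-y|,\qquad
\phi_s\ge\chi_s+\phi_{s+1}-\gamma .
\end{equation}

Bound the supremum in $e^{\phi_0(y)}$ by a sum. Using \eqref{joint} and
$\sum_ze^{-\gamma|z|}\le Cr^{7d+7}$, we find
\[
\E\big(e^{\phi_0(y)}-1\big)\le\sum_{n\ge1}(Cr^{7-92d})^n\le Cr^{7-92d}.
\]
Since $a^{6d+6}\le C(e^a-1)$ for $a\ge0$, Markov's inequality gives
\[
\PP\big(\phi_0(y)>\gamma N^{1/3}\big)\le CN^{-2d-2}\,r^{49-50d}.
\]
The sum of these probabilities over $|y|\le N^2$, the $4r$ residue classes
and $r\ge r_0$ is at most $CN^{-2}$. By the Borel--Cantelli lemma, almost
surely for $N$ large, $\phi_0(y)\le\gamma N^{1/3}$ in all these cases. By
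\eqref{bellman}, every $\phi_s$ is then finite.

Now take a solution as in the statement. By \eqref{bellman} and
\eqref{speed},
\[
\langle\chi_s,E(s)\rangle\le
\langle\phi_s,E(s)\rangle-\langle\phi_{s+1},E(s+1)\rangle+C\gamma\delta .
\]
The sum over $s<M$ telescopes, and is at most
$\gamma\delta N^{1/3}+C\gamma\delta M\le C\delta Mr^{-7}$. Adding the $4r$
residue classes gives \eqref{occupation}. \qed

\subsection{Proof of Proposition \ref{decay}}
Let $M=\lceil N^{1/3}\rceil$. By \eqref{occupation},
\[
\frac1M\sum_{0\le t_0<M}\ \sum_{0\le u<r^3}\beta_r(t_0+u)
\le\frac{\min(M,r^3)}M\sum_{0\le s<M+r^3}\beta_r(s)\le C\delta r^{-3}.
\]
Multiply by $r$ and sum over $r$. We find a $t_0<M$ for which
\[
\sum_{r\ge1}r\sum_{0\le u<r^3}\beta_r(t_0+u)\le C\delta .
\]
In particular, for every $t\ge1$,
\begin{equation}\label{start}
\sum_{t^{1/3}\le r\le t}\beta_r(t_0+t-r)\le C\delta t^{-1/3}.
\end{equation}

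Let $a(t)=\|E(t_0+t)\|_2$ and apply \eqref{duhamel} between $t_0$ and
$t_0+t$. By \eqref{good}, the linear term has $l^2$ norm at most
$\delta t^{-1/3}+\beta_t(t_0)$. Consider the term with $s=t_0+t-r$, where
$1\le r\le t$. By \eqref{dipole}, its norm is at most $Ca(t-r)^2$. If we
split the sum over $y$ in \eqref{dipole} into $r$-good and $r$-bad points,
we see that it is also at most
\[
Cr^{-2/3}a(t-r)^2+C\beta_r(t_0+t-r).
\]
Use the first bound for $r<t^{1/3}$ and the second one for the other $r$.
With \eqref{start} we get
\[
a(t)\le C\delta t^{-1/3}+C\sum_{1\le r<t^{1/3}}a(t-r)^2
+C\sum_{r=1}^tr^{-2/3}a(t-r)^2 .
\]
Suppose that $a(u)\le A\delta(1+u)^{-1/3}$ for all $u<t$. Each of the two
sums is then at most $CA^2\delta^2t^{-1/3}$, so that
\[
a(t)\le C_1(1+A^2\delta)\,\delta\,(1+t)^{-1/3}
\]
with a constant $C_1\ge1$ independent of $A$. Take $A=2C_1$ and
$\delta\le A^{-2}$. Since $a(0)\le\delta$, the claim follows by induction on
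$t$. \qed

\section{Proof of the Theorem}

Fix a continuous $G$ with compact support and $\|G\|_\infty\le1$. Constants
may now depend on $G$. Put
\[
G_N(x)=G(x/\sqrt N),\qquad
u^N_s(y)=\langle G_N,P_{N,s}\one_y\rangle\quad(0\le s\le N).
\]
Then $|u_s^N|\le1$. By \eqref{k2}, the Borel--Cantelli lemma and Proposition
\ref{clt}, almost surely
\begin{equation}\label{linlim}
\lim_{N\to\infty}u_0^N(y)=\int G\,T_D^*\qquad\text{for all }y\in\Z^d .
\end{equation}
Moreover, almost surely for $N$ large,
\begin{equation}\label{lipu}
\Lip u_s^N\le C(N-s)^{-2/5}\qquad\text{whenever }N-s\ge N^{1/3}.
\end{equation}
Indeed, apply \eqref{k3} to all these $s$ and all bonds with an endpoint in
$\{|y|\le N^2\}$. The total probability of failure is at most
$CN^{2d+1-100d/3}$, which is summable. On the remaining bonds, \eqref{prop}
gives $|u_s^N|\le e^{CN-mN^2/2}$.

Fix an $\omega$ for which \eqref{linlim}, \eqref{lipu} and the conclusion of
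Proposition \ref{traps} hold. These conditions do not involve a choice of
initial condition. Let $E(0)\in B_\delta^+$ be arbitrary, and let $E^N$ be
the solution of \eqref{dyn} that starts from the restriction of $E(0)$ to
$\{|x|\le N^2\}$. By \eqref{prop},
\begin{equation}\label{f1}
|\langle G_N,E(N)-E^N(N)\rangle|\le e^{CN-mN^2/2}.
\end{equation}
By \eqref{duhamel} and \eqref{weak},
\begin{equation}\label{f2}
|\langle G_N,E^N(N)\rangle-\langle u_0^N,E^N(0)\rangle|
\le C\sum_{s<N}\|E^N(s)\|_2^2\,\Lip u_{s+1}^N .
\end{equation}
For $N$ large, Propositions \ref{traps} and \ref{decay} apply to $E^N$.
Using $\|E^N(s)\|_2\le1$ before the time $t_0\le N^{1/3}$, we obtain
\[
\sum_{s\le N/2}\|E^N(s)\|_2^2\le CN^{1/3},\qquad
\max_{s>N/2}\|E^N(s)\|_2^2\le CN^{-2/3}.
\]
By \eqref{lipu} and $\Lip u_s^N\le2$,
\[
\max_{s\le N/2}\Lip u_{s+1}^N\le CN^{-2/5},\qquad
\sum_{s<N}\Lip u_{s+1}^N\le CN^{3/5}.
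\]
Hence the right side of \eqref{f2} is at most $CN^{-1/15}$. Finally,
\eqref{linlim} and dominated convergence give
$\langle u_0^N,E^N(0)\rangle\to\|E(0)\|_1\int G\,T_D^*$. Together with
\eqref{f1}, this proves \eqref{result} for our $G$, simultaneously for all
$E(0)\in B^+_\delta$.

Take a countable set of such $G$ whose multiples are uniformly dense among
the continuous functions of compact support. Outside a single null set, the
measures $\sum_xE(N,x)\one_{x/\sqrt N}$ then converge vaguely to
$\|E(0)\|_1T_D^*(x)\,dx$, for every $E(0)\in B_\delta^+$. By (ii) they have
the same total mass as their limit. So they converge weakly, which is
Theorem \ref{main}. \qed

\end{document}
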